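\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\frkp}{\mathfrak{p}}
\newcommand{\frkt}{\mathfrak{t}}
\newcommand{\tuZ}{\mathrm{Z}}
\newcommand{\mrb}{\mathrm{b}}
\newcommand{\mrac}{\mathrm{ac}}
\newcommand{\mrlp}{\mathrm{lp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{\mathbb{R}Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\injdim}{\operatorname{id}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
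\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\fgmod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\GrMod}{\operatorname{Mod}^{\ZZ}}
\newcommand{\grmod}{\operatorname{mod}^{\ZZ}}
\newcommand{\grproj}{\operatorname{proj}^{\ZZ}}
\newcommand{\grSing}{\operatorname{Sing}^{\ZZ}}
\newcommand{\lpSing}{\operatorname{Sing}^{\ZZ}_{\mrlp}}
\newcommand{\grCM}{\mathsf{CM}^{\ZZ}}
\newcommand{\lpCM}{\mathsf{CM}^{\ZZ}_{\mrlp}}
\newcommand{\stabgrCM}{\underline{\mathsf{CM}}^{\ZZ}}
\newcommand{\stablpCM}{\underline{\mathsf{CM}}^{\ZZ}_{\mrlp}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\rv}{\vartriangleright}
\newcommand{\lv}{\vartriangleleft}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

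\title{On Iwanaga-Gorenstein trivial extension algebras\\
and Fitting's lemma for adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A=\Lambda\oplus C$ be a trivial extension of an Iwanaga-Gorenstein (IG) algebra $\Lambda$.
Minamoto and Yamaura proved that $A$ is IG exactly when $C$ is perfect on both sides and the functor $-\lotimes_{\Lambda}C$ decomposes $\sfK^{\mrb}(\proj\Lambda)$ into an invertible part and a nilpotent part.
They also identified the invertible part with the stable category of locally perfect graded Cohen-Macaulay $A$-modules.
We give a short, self-contained proof of these results in their full generality.
Finiteness of the two self-injective dimensions of $A$ says that the counit and the unit of one adjunction become invertible after iteration.
The decomposition is then a form of Fitting's lemma, and the equivalence with the stable category follows without constructing complete resolutions.
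\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Auslander-Reiten \cite{AR}, Buchweitz \cite{Buchweitz} and Happel \cite{Happel}, an Iwanaga-Gorenstein (IG) algebra has been studied through the stable category of its Cohen-Macaulay (CM) modules.
For a graded IG-algebra $A$, this category can be described by complete resolutions, or as the singularity category:
\[
\sfK^{\mrac}(\grproj A)\xrightarrow{\ \tuZ\ }\stabgrCM A\xrightarrow{\ \beta\ }\grSing A:=\sfD^{\mrb}(\grmod A)/\sfK^{\mrb}(\grproj A).
\]
For $A_0$ a field, Orlov \cite{Orlov} also realized it as a subcategory $\sfO$ of $\sfD^{\mrb}(\grmod A)$; see \cite{BS,IY} for more general $A_0$.
When $A$ lives in finitely many degrees, one can ask for a description in terms of an ungraded algebra.
The model is Happel's theorem \cite{Happel book}: if $A$ is the trivial extension of a finite dimensional algebra $\Lambda$ of finite global dimension by its linear dual, then $\stabgrCM A\simeq\sfD^{\mrb}(\fgmod\Lambda)$.

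Minamoto and Yamaura \cite{MY} extended this picture to finitely graded IG-algebras.
Up to graded Morita equivalence, such an algebra is a trivial extension $A=\Lambda\oplus C$ with $\deg\Lambda=0$ and $\deg C=1$.
Write $F:=-\lotimes_{\Lambda}C$ and $C^a:=F^a\Lambda$.
Our purpose is to give a simpler proof of their main results, which we first state in the finite dimensional case.
The asid numbers that occur in them are recalled in Section \ref{sec:asid}.

\begin{theorem}[Theorems \ref{thm:char} and \ref{thm:unique}]\label{intro:1}
Suppose that $\Lambda$ and $C$ are finite dimensional and $\gldim\Lambda<\infty$.
Then $A$ is IG if and only if $\sfD^{\mrb}(\fgmod\Lambda)$ has an admissible subcategory $\sfT$ such that $F$ restricts to an autoequivalence of $\sfT$ and to a nilpotent endofunctor of $\sfT^{\perp}$.
In this case the right and left asid numbers have a common value $\alpha$, and
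\[
\sfT=\thick C^{\alpha},\qquad \sfT^{\perp}=\Ker F^{\alpha}.
\]
\end{theorem}

Regarding a $\Lambda$-module as a graded $A$-module placed in degree $0$ gives Happel's functor
\[
\cH:\sfD^{\mrb}(\fgmod\Lambda)\to\sfD^{\mrb}(\grmod A)\xrightarrow{\ \pi\ }\grSing A\xrightarrow{\ \beta^{-1}}\stabgrCM A.
\]

\begin{theorem}[Theorem \ref{thm:stable}]\label{intro:2}
If the conditions of Theorem \ref{intro:1} hold, then $\cH$ restricts to an equivalence $\sfT\simeq\stabgrCM A$, and $\Ker\cH=\sfT^{\perp}$.
\end{theorem}

A recollement follows, and so does the freeness of $K_0(\stabgrCM A)$ with a bound on its rank (Corollary \ref{cor:K0}).
Together these are \cite[Theorems 1.1--1.5]{MY}.
We prove the theorems in the general form of \cite[Theorems 4.10, 4.12 and 5.6]{MY}, in which $\Lambda$ is any IG-algebra, not necessarily finite dimensional.

The proof has three steps.
\begin{enumerate}[(1)]
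\item On perfect complexes, $F$ has a left adjoint $G$.
A single exact triangle shows that $\injdim A_A<\infty$ if and only if the counit $GF\to 1$ is invertible on the image of some power of $F$.
By duality, $\injdim{}_AA<\infty$ if and only if the unit $1\to FG$ is invertible on the image of some power of $G$.

\item Under these two conditions, the iterated counit $G^aF^aM\to M$ shows that the eventual images of $F$ and $G$ coincide, and it is the projection onto this common image $\sfT$.
This is Lemma \ref{lem:Fitting}, which is valid in any triangulated category.

\item The same triangle shows that $\sfT$ satisfies Orlov's orthogonality conditions, so $\cH|_{\sfT}$ is fully faithful.
It is dense because $\cH$ turns $F[1]$ into the degree shift.
\end{enumerate}

The proof in \cite{MY} starts from the injective dimension formula of \cite{MY0}.
It constructs $\sfT$ by comparing a series of natural morphisms between complexes of bimodules and by applying Neeman's theorem on compact objects.
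It then obtains the equivalence by building complete resolutions, and morphisms between them, degree by degree.
None of these is needed here, and we assume no result of \cite{MY,MY0}.

Several ideas do come from earlier work.
The adjoint $G$ appears in \cite[Lemmas 4.21 and 4.23]{MY}, where it is used to compare the two asid numbers once $\sfT$ has been constructed.
The last part of Lemma \ref{lem:Fitting} is that comparison; the main change here is to let the adjunction construct $\sfT$.
Lemma \ref{lem:Hom} and the formula \eqref{eq:shift} correspond to \cite[Lemmas 5.1 and 4.9]{MY}.
Section \ref{sec:asid} gives direct proofs of the criterion of \cite{MY0} and of a variant of \cite[Proposition 4.14]{MY}.
Lemma \ref{lem:Orlov} is Orlov's argument \cite{Orlov}; see also \cite[Section 2.2]{IY}.
Lemma \ref{lem:Fitting} is modelled on Fitting's lemma, and on the results of Azumaya \cite{Azumaya} and Drazin \cite{Drazin} on ring elements $x$ with $x^r\in Rx^{r+1}$ and $x^s\in x^{s+1}R$.

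Section \ref{sec:prelim} contains the classical facts we quote and two lemmas on morphisms.
Steps (1) and (2) are carried out in Section \ref{sec:char}, and step (3) in Section \ref{sec:stable}.
Section \ref{sec:lp} is a complement, not needed for Theorems \ref{intro:1} and \ref{intro:2}.
It compares our definition of local perfectness with that of \cite{MY}, and recovers their diagram relating $\sfT$ to $\sfO$ and to complete resolutions.

\subsection{Notation and convention}

Algebras are over a field, which acts centrally on bimodules, and modules are right modules.
From now on $\Lambda$ is an IG-algebra, $C$ is a $\Lambda$-$\Lambda$-bimodule, and $A=\Lambda\oplus C$ is graded as above.
The degree shift is $X(j)_i=X_{i+j}$, and the shift of complexes is $[1]$.
We write $\Hom_{\Lambda}$ and $\Hom_A$ for morphisms in $\sfD(\Mod\Lambda)$ and in $\sfD(\GrMod A)$, and put $\Hom^{*}(X,Y):=\bigoplus_n\Hom(X,Y[n])$.
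Subcategories are full and closed under isomorphisms, and the image of a functor means its essential image.

We put $\sfK:=\sfK^{\mrb}(\proj\Lambda)=\thick\Lambda\subset\sfD(\Mod\Lambda)$ and $\sfK':=\sfK^{\mrb}(\proj\Lambda^{\op})$.
The functors $(-)^{\rv}:=\RHom_{\Lambda}(-,\Lambda)$ and $(-)^{\lv}:=\RHom_{\Lambda^{\op}}(-,\Lambda)$ are mutually inverse dualities between $\sfK$ and $\sfK'$.
We say that $C$ is \emph{perfect on both sides} if $C_{\Lambda}\in\sfK$ and ${}_{\Lambda}C\in\sfK'$.
Numbers in references to \cite{MY} are those of the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iwanaga-Gorenstein algebras}

An algebra is \emph{IG} if, on both sides, it is Noetherian and has finite self-injective dimension.
A finitely generated module $M$ over an IG-algebra $R$ is \emph{CM} if $\Ext^n_R(M,R)=0$ for all $n>0$.
The graded notions are defined in the same way.

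\begin{proposition}[{\cite{Iwanaga}}]\label{prop:Iwanaga}
A finitely generated module over an IG-algebra has finite projective dimension if and only if it has finite injective dimension.
\end{proposition}

\begin{theorem}[{\cite{Buchweitz,Happel}}]\label{thm:Buchweitz}
Suppose that $A$ is IG.
\begin{enumerate}[(1)]
\item The inclusion $\grCM A\subset\sfD^{\mrb}(\grmod A)$ induces a triangle equivalence $\beta:\stabgrCM A\to\grSing A$.
\item Sending $P$ to $\tuZ(P):=\Cok(P^{-1}\to P^0)$ is an equivalence from the homotopy category $\sfK^{\mrac}(\grproj A)$ of acyclic complexes to $\stabgrCM A$.
\item The derived $A$-dual $(-)^{*}$ is a duality between $\sfD^{\mrb}(\grmod A)$ and $\sfD^{\mrb}(\grmod A^{\op})$ which preserves CM-modules.
The termwise dual $P^{*}$ of any $P\in\sfK^{\mrac}(\grproj A)$ is acyclic.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are used only in Section \ref{sec:lp}.

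\subsection{Admissible subcategories}

For a thick subcategory $\sfT$ of a triangulated category, $\sfT^{\perp}$ consists of the objects $Y$ with $\Hom(\sfT,Y)=0$, and ${}^{\perp}\sfT$ is defined dually.
The inclusion of $\sfT$ has a right adjoint $\tau$ if and only if every object $M$ lies in an exact triangle
\begin{equation}\label{eq:sod}
\tau M\to M\to Y\to\tau M[1]\qquad(\tau M\in\sfT,\ Y\in\sfT^{\perp}),
\end{equation}
and then $\sfT={}^{\perp}(\sfT^{\perp})$ \cite{BK}.
There is a dual criterion for a left adjoint, and $\sfT$ is \emph{admissible} if both adjoints exist.
An adjoint of an exact functor is exact, and the unit and counit are morphisms of exact functors \cite{KV}.
In particular, the objects on which the unit, or the counit, is invertible form a thick subcategory.

\subsection{Complexes over $\Lambda$ as complexes over $A$}

We regard $M\in\sfD(\Mod\Lambda)$ as a complex of graded $A$-modules placed in degree $0$.
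For a complex $X$ of graded $A$-modules, taking the degree $0$ part gives bijections
\begin{align}
\Hom_A(M\lotimes_{\Lambda}A,X)&\cong\Hom_{\Lambda}(M,X_0),\label{eq:adj1}\\
\Hom_A(M,X)&\cong\Hom_{\Lambda}(M,X_0)\qquad\text{if $X_i=0$ for all $i>0$.}\label{eq:adj2}
\end{align}
The first is the usual adjunction.
For the second, let $\Mod^{\le0}A$ be the category of graded modules living in degrees $\le0$.
The inclusion $\Mod^{\le0}A\subset\GrMod A$ has the left adjoint $X\mapsto X/X_{>0}$, and the inclusion $\Mod\Lambda\subset\Mod^{\le0}A$ has the right adjoint $X\mapsto X_0$.
All four functors are exact, so both adjunctions pass to derived categories, which gives \eqref{eq:adj2}.
In particular $\sfD(\Mod\Lambda)\to\sfD(\GrMod A)$ is fully faithful.

Tensoring $M$ with $0\to C(-1)\to A\to\Lambda\to0$ gives the exact triangle
\begin{equation}\label{eq:triangle}
(FM)(-1)\xrightarrow{\ \iota\ }M\lotimes_{\Lambda}A\to M\to(FM)(-1)[1],
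\end{equation}
in which the degree $1$ part of $\iota$ is the identity of $FM$.

\begin{lemma}\label{lem:Hom}
Let $M\in\sfD(\Mod\Lambda)$ and $n\in\ZZ$.
\begin{enumerate}[(1)]
\item The group $\Hom_A(M,A(i)[n])$ is $0$ for $i\ge2$, and is $\Hom_{\Lambda}(M,C[n])$ for $i=1$.
\item For $i\ge0$ we have $\Hom_A(M,A(-i)[n])\cong\Hom_A(F^iM,A[n-i])$.
\item There is a long exact sequence
\[
\cdots\to\Hom_A(M,A[n])\to\Hom_{\Lambda}(M,\Lambda[n])\xrightarrow{\ F\ }\Hom_{\Lambda}(FM,C[n])\to\cdots.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is a case of \eqref{eq:adj2}.

(2) For $i\ge1$ we have $\Hom^{*}_A(M\lotimes_{\Lambda}A,A(-i))=0$ by \eqref{eq:adj1}.
So \eqref{eq:triangle} gives $\Hom_A(M,A(-i)[n])\cong\Hom_A(FM,A(-i+1)[n-1])$, and we use induction on $i$.

(3) Apply $\Hom_A(-,A[n])$ to \eqref{eq:triangle}, and use \eqref{eq:adj1} and (1).
The resulting map sends $f:M\to\Lambda[n]$ to the degree $1$ part of $(f\lotimes_{\Lambda}A)\circ\iota$, which is $Ff$.
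\end{proof}

\subsection{Morphisms in the singularity category}

Suppose that $A$ is Noetherian.
For a complex $P$ over $\grproj A$, let $\frkt_{<j}P$ be the subcomplex generated by the elements of degree $<j$, and put $\frkt_{\ge j}P:=P/\frkt_{<j}P$.
These constructions are additive, and their terms are summands of finite sums of modules $A(-i)$, with $i<j$ and with $i\ge j$ respectively.

\begin{lemma}\label{lem:Orlov}
Let $X,Y\in\sfD^{\mrb}(\grmod A)$.
Suppose that $\Hom^{*}_A(X,A(-i))=0$ for $i\ge0$ and that $Y_i$ is acyclic for $i<0$.
Then $\pi:\Hom_A(X,Y)\to\Hom_{\grSing A}(X,Y)$ is bijective.
\end{lemma}

\begin{proof}
Let $s:Y\to Y'$ have cone $P\in\sfK^{\mrb}(\grproj A)$.
Since $\Hom_A^{*}(\frkt_{<0}P,Y)=0$, the morphism $P\to Y[1]$ factors through $\frkt_{\ge0}P$.
Completing $\frkt_{\ge0}P\to Y[1]$ to a triangle, we find $u:Y'\to Y''$ such that $us$ has cone $\frkt_{\ge0}P$.
Since $\Hom^{*}_A(X,\frkt_{\ge0}P)=0$, composition with $us$ is a bijection $\Hom_A(X,Y)\to\Hom_A(X,Y'')$.
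Thus a fraction $s^{-1}f$ equals $\pi(g)$, where $usg=uf$.
If $\pi(g)=0$, then $sg=0$ for some $s$ as above, so $usg=0$ and $g=0$.
\end{proof}

\section{Categorical characterizations of the IG property}\label{sec:char}

\subsection{The asid conditions as conditions on an adjunction}\label{sec:asid}

Let $\lambda_r:\Lambda\to\RHom_{\Lambda}(C,C)$ be the morphism given by left multiplication.
It is the unit at $\Lambda$ of the adjunction $F\dashv\RHom_{\Lambda}(C,-)$.
Following \cite{MY0}, the \emph{right asid number} $\alpha_r$ is the least $a\ge0$ for which $\RHom_{\Lambda}(C^a,\lambda_r)$ is invertible.
The \emph{left asid number} $\alpha_{\ell}$ is the right asid number of the opposite algebra.

\begin{proposition}\label{prop:criterion}
\begin{enumerate}[(1)]
\item If $A$ is IG, then $C$ is perfect on both sides.
\item Suppose that $C$ is perfect on both sides.
Then $A$ is Noetherian, and $\injdim A_A<\infty$ if and only if $\Hom^{*}_A(C^a,A)=0$ for some $a\ge0$.
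\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Lambda$ is Noetherian, $A$ is Noetherian if and only if its ideal $C$ is finitely generated on both sides.
So both properties hold in (1) and in (2).
A finitely generated $A$-module $X$, graded or not, is an extension of the $\Lambda$-modules $X/XC$ and $XC$.
For $M\in\fgmod\Lambda$ we have $\Ext^n_A(M,A)=\bigoplus_i\Hom_A(M,A(i)[n])$.
By Baer's criterion, $\injdim A_A\le d$, in the graded or the ungraded sense, is therefore equivalent to
\begin{equation}\label{eq:id}
\Hom_A(M,A(i)[n])=0\qquad\text{for all $M\in\fgmod\Lambda$, $i\in\ZZ$ and $n>d$.}
\end{equation}

(1) The case $i=1$ of \eqref{eq:id} gives $\injdim C_{\Lambda}\le d$, by Lemma \ref{lem:Hom}(1).
So $\pd C_{\Lambda}<\infty$ by Proposition \ref{prop:Iwanaga}.
The other side is symmetric.

(2) Assume \eqref{eq:id} and take $a>d$.
By Lemma \ref{lem:Hom}(2), the group
\[
\Hom_A(C^a,A[m])\cong\Hom_A(\Lambda,A(-a)[m+a])
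\]
vanishes for $m\ge0$.
It also vanishes for $m<0$, because $C^a$ has no cohomology in positive degrees.

Conversely, assume $\Hom^{*}_A(C^a,A)=0$.
The objects $M$ with $\Hom^{*}_A(F^aM,A)=0$ form a triangulated subcategory of $\sfD(\Mod\Lambda)$ which contains $\Lambda$ and is closed under coproducts.
Hence every $M$ has this property, and $\Hom^{*}_A(M,A(-i))=0$ for $i\ge a$ by Lemma \ref{lem:Hom}(2).
It remains to treat $A(-i)$ for $-1\le i<a$.
Put $p:=\pd{}_{\Lambda}C$, and let $e$ bound the injective dimensions of $\Lambda_{\Lambda}$ and $C_{\Lambda}$.
For a module $M$, the cohomology of $F^jM$ lies in degrees $[-jp,0]$.
So $\Hom_{\Lambda}(F^jM,\Lambda[m])$ and $\Hom_{\Lambda}(F^jM,C[m])$ vanish for $m>e+jp$.
Lemma \ref{lem:Hom} now gives \eqref{eq:id} with $d=e+a(p+1)$.
\end{proof}

Suppose that $C$ is perfect on both sides.
Then $F$ preserves $\sfK$, and $F':=C\lotimes_{\Lambda}-$ preserves $\sfK'$.
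Transport $F'$ to $\sfK$ by duality:
\[
G:\sfK\to\sfK,\qquad GM:=(C\lotimes_{\Lambda}M^{\rv})^{\lv}.
\]
This functor is left adjoint to $F:\sfK\to\sfK$, since
\[
\Hom_{\Lambda}(GM,N)\cong\mathrm{H}^0(N\lotimes_{\Lambda}C\lotimes_{\Lambda}M^{\rv})\cong\Hom_{\Lambda}(M,FN).
\]
Let $\eps:GF\to1$ be the counit and $\eta:1\to FG$ the unit.
We write $\eps F^a$ and $\eta G^a$ for the natural transformations with components $\eps_{F^aM}$ and $\eta_{G^aM}$.

\begin{lemma}\label{lem:dictionary}
Suppose that $C$ is perfect on both sides.
\begin{enumerate}[(1)]
\item For $M\in\sfK$, the morphism $\eps_M$ is invertible if and only if $\Hom^{*}_A(M,A)=0$.
\item $\injdim A_A<\infty$ if and only if $\eps F^a$ is invertible for some $a$.
The least such $a$ is $\alpha_r$.
\item $\injdim{}_AA<\infty$ if and only if $\eta G^a$ is invertible for some $a$.
The least such $a$ is $\alpha_{\ell}$.
\end{enumerate}
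\end{lemma}

\begin{proof}
(1) Under the adjunction, $F:\Hom(M,N)\to\Hom(FM,FN)$ is composition with $\eps_M$.
As $\sfK=\thick\Lambda$, it follows that $\eps_M$ is invertible if and only if $F$ is bijective on $\Hom^{*}_{\Lambda}(M,\Lambda)$.
Now use Lemma \ref{lem:Hom}(3).

(2) Again because $\sfK=\thick\Lambda$, the transformation $\eps F^a$ is invertible if and only if $\eps_{C^a}$ is.
So the first claim follows from (1) and Proposition \ref{prop:criterion}.
The second follows because $F:\Hom^{*}_{\Lambda}(C^a,\Lambda)\to\Hom^{*}_{\Lambda}(C^{a+1},C)$ is the map induced on cohomology by $\RHom_{\Lambda}(C^a,\lambda_r)$.

(3) The condition in (2) says that $F$ is bijective on $\Hom(F^aM,N)$ for all $M,N\in\sfK$.
For the opposite algebra it reads: $F'$ is bijective on $\Hom(F'^aX,Y)$ for all $X,Y\in\sfK'$.
By duality, this means that $G$ is bijective on $\Hom(N,G^aM)$ for all $M,N\in\sfK$.
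Under the adjunction, the last map is composition with $\eta_{G^aM}$.
\end{proof}

\subsection{Statements of the theorems}

Let $(-)^{\star}$ denote both $\RHom_{\Lambda}(-,C)$ and $\RHom_{\Lambda^{\op}}(-,C)$.
Orthogonal subcategories are taken in $\sfK$.
By Proposition \ref{prop:criterion}(1), the hypothesis on $C$ in the next theorem is necessary for $A$ to be IG.

\begin{theorem}\label{thm:char}
If $C$ is perfect on both sides, then the following are equivalent.
\begin{enumerate}[(1)]
\item $A$ is IG.
\item $\sfK$ has an admissible subcategory $\sfT$ such that $F$ restricts to an autoequivalence of $\sfT$, $F(\sfT^{\perp})\subset\sfT^{\perp}$, and $F^a(\sfT^{\perp})=0$ for some $a$.
\item $\sfK$ has a thick subcategory $\sfT$ such that the functors $(-)^{\star}$ restrict to dualities between $\sfT$ and $\sfT^{\rv}$, and $C^a,(C^a)^{\lv}\in\sfT$ for some $a$.
\end{enumerate}
\end{theorem}

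\begin{theorem}\label{thm:unique}
If $A$ is IG, then $\alpha_r=\alpha_{\ell}=:\alpha$.
The subcategory $\sfT$ in either (2) or (3) of Theorem \ref{thm:char} is unique, and
\[
\sfT=F^{\alpha}(\sfK)=\thick C^{\alpha},\qquad\sfT^{\perp}=\Ker(F^{\alpha}|_{\sfK}).
\]
\end{theorem}

\subsection{Fitting's lemma for an adjoint pair}

\begin{lemma}\label{lem:Fitting}
Let $G\dashv F$ be exact endofunctors of a triangulated category $\sfD$, with counit $\eps$ and unit $\eta$.
The following are equivalent.
\begin{enumerate}[(a)]
\item $\eps F^r$ and $\eta G^s$ are invertible for some $r,s\ge0$.
\item There is an admissible subcategory $\sfT$ such that $F$ restricts to an autoequivalence of $\sfT$, $F(\sfT^{\perp})\subset\sfT^{\perp}$, and $F^a(\sfT^{\perp})=0$ for some $a$.
\item There is a thick subcategory $\sfT$ such that $F$ and $G$ restrict to autoequivalences of $\sfT$, and $F^a(\sfD),G^a(\sfD)\subset\sfT$ for some $a$.
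\end{enumerate}
In this case the subcategories in (b) and (c) are unique and equal, and $\eps$ is invertible on $\sfT$.
Moreover, for each $n\ge0$,
\begin{equation}\label{eq:index}
\eps F^n\text{ is invertible}\iff F^n(\sfD)=\sfT\iff\Ker F^n=\sfT^{\perp}\iff\eta G^n\text{ is invertible}.
\end{equation}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (c). Consider the thick subcategories
\begin{align*}
\sfT_F&:=\{M\mid\eps_{F^nM}\text{ is invertible for all }n\ge0\},\\
\sfT_G&:=\{M\mid\eta_{G^nM}\text{ is invertible for all }n\ge0\}.
\end{align*}
The first is stable under $F$ and contains $F^r(\sfD)$.
The second is stable under $G$ and contains $G^s(\sfD)$.
For $M\in\sfT_F$, the counits give
\[
M\cong GFM\cong G^2F^2M\cong\cdots\cong G^sF^sM\in\sfT_G.
\]
Likewise $M\cong F^rG^rM\in\sfT_F$ for $M\in\sfT_G$.
So $\sfT:=\sfT_F=\sfT_G$ is stable under both functors.
As $\eps$ and $\eta$ are invertible on $\sfT$, the two functors restrict to autoequivalences.

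(c) $\Rightarrow$ (a). The restrictions of $G$ and $F$ to $\sfT$ are adjoint equivalences, so $\eps$ and $\eta$ are invertible on $\sfT$.
Take $r=s=a$.

(c) $\Rightarrow$ (b). We have $\sfT=G^a(\sfT)\subset G^a(\sfD)\subset\sfT$, so $\sfT=G^a(\sfD)$; similarly $\sfT=F^a(\sfD)$.
By adjunction, $\sfT^{\perp}=\Ker F^a$ and ${}^{\perp}\sfT=\Ker G^a$.
In particular $F$ preserves $\sfT^{\perp}$ and $F^a$ kills it.
Let $c:G^aF^aM\to M$ be the counit of $G^a\dashv F^a$.
The morphism $F^a(c)$ is a left inverse of the unit at $F^aM$, and this unit is invertible because $F^aM\in\sfT$.
So the cone of $c$ lies in $\Ker F^a=\sfT^{\perp}$, and we have a triangle \eqref{eq:sod}.
Dually, the cone of the unit $M\to F^aG^aM$ lies in ${}^{\perp}\sfT$.
Hence $\sfT$ is admissible.

(b) $\Rightarrow$ (c). Since $F$ preserves $\sfT^{\perp}$, its left adjoint $G$ preserves ${}^{\perp}(\sfT^{\perp})=\sfT$.
Thus $G|_{\sfT}$ is adjoint to an equivalence, and is itself an equivalence.
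For any $n\ge0$ we have
\begin{equation}\label{eq:three}
F^n(\sfD)\subset\sfT\iff F^n(\sfT^{\perp})=0\iff G^n(\sfD)\subset\sfT.
\end{equation}
The first equivalence follows from $\sfT\cap\sfT^{\perp}=0$ and \eqref{eq:sod}.
The second follows from adjunction and $\sfT={}^{\perp}(\sfT^{\perp})$.
Taking $n=a$ gives (c).

Each of the last two steps keeps the same $\sfT$, and $\sfT=F^a(\sfD)$ for all large $a$.
So $\sfT$ is unique, and equals $\sfT_F=\sfT_G$.
Therefore $\eps F^n$ is invertible if and only if $F^n(\sfD)\subset\sfT$, and $\eta G^n$ is invertible if and only if $G^n(\sfD)\subset\sfT$.
The inclusions $\sfT\subset F^n(\sfD)$ and $\Ker F^n=G^n(\sfD)^{\perp}\subset\sfT^{\perp}$ hold for every $n$, so \eqref{eq:index} is a restatement of \eqref{eq:three}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char} and Theorem \ref{thm:unique}}

\begin{proof}
Apply Lemma \ref{lem:Fitting} with $\sfD=\sfK$.
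Condition (1) of Theorem \ref{thm:char} is (a), by Lemma \ref{lem:dictionary}, and condition (2) is (b).
For $M\in\sfK$ there are natural isomorphisms
\[
M^{\star}\cong C\lotimes_{\Lambda}M^{\rv}\cong(GM)^{\rv},\qquad(M^{\rv})^{\star}\cong M\lotimes_{\Lambda}C=FM.
\]
Also $C^a=F^a\Lambda$ and $(C^a)^{\lv}\cong G^a\Lambda$.
As $\sfK=\thick\Lambda$, condition (3) is (c).
This proves Theorem \ref{thm:char} and the uniqueness of $\sfT$.

By Lemma \ref{lem:dictionary} and \eqref{eq:index}, we have $\alpha_r=\alpha_{\ell}=\alpha$, $\sfT=F^{\alpha}(\sfK)$ and $\sfT^{\perp}=\Ker(F^{\alpha}|_{\sfK})$.
Finally, $C^{\alpha}\in F^{\alpha}(\sfK)\subset\thick C^{\alpha}$ and $\sfT$ is thick, so $\sfT=\thick C^{\alpha}$.
\end{proof}

\section{The subcategory $\sfT$ and the stable category}\label{sec:stable}

In Sections \ref{sec:stable} and \ref{sec:lp} we assume that $A$ is IG, and take $\sfT$ and $\alpha$ from Theorem \ref{thm:unique}.

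\subsection{The equivalence given by Happel's functor}

Put
\[
\sfD_{\mrlp}:=\{X\in\sfD^{\mrb}(\grmod A)\mid X_i\in\sfK\text{ for all }i\},\qquad\lpCM A:=\grCM A\cap\sfD_{\mrlp}.
\]
The objects of these categories are called \emph{locally perfect}.
If $\gldim\Lambda<\infty$, every object is locally perfect.
In general $\sfD_{\mrlp}$ is a thick subcategory, and it contains $\sfK^{\mrb}(\grproj A)$ because $C\in\sfK$.
It is therefore the full preimage of $\lpSing A:=\sfD_{\mrlp}/\sfK^{\mrb}(\grproj A)\subset\grSing A$, and $\beta$ restricts to an equivalence $\stablpCM A\simeq\lpSing A$.

\begin{theorem}\label{thm:stable}
\begin{enumerate}[(1)]
\item Happel's functor restricts to a triangle equivalence $\cH|_{\sfT}:\sfT\to\stablpCM A$.
\item The kernel of $\cH$ on $\sfD^{\mrb}(\fgmod\Lambda)$ is $\sfT^{\perp}$.
\item For $a\ge0$, each of the following is equivalent to $a\ge\alpha$: the equality $\Ker(F^a|_{\sfK})=\Ker\cH$; the condition that $\cH$ restricts to an equivalence $\thick C^a\to\stablpCM A$.
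\end{enumerate}
\end{theorem}

\begin{proof}
We may work with $\pi$ and $\lpSing A$ in place of $\cH$ and $\stablpCM A$.
For $M\in\sfK$, the middle term of \eqref{eq:triangle} lies in $\sfK^{\mrb}(\grproj A)$.
Hence
\begin{equation}\label{eq:shift}
\pi(M)(1)\cong\pi(FM)[1]\qquad(M\in\sfK).
\end{equation}

(1) Let $M\in\sfT$ and $i\ge0$.
The counit is invertible at $F^iM\in\sfT$, so Lemmas \ref{lem:dictionary}(1) and \ref{lem:Hom}(2) give
\begin{equation}\label{eq:orth}
\Hom^{*}_A(M,A(-i))=0\qquad(M\in\sfT,\ i\ge0).
\end{equation}
By Lemma \ref{lem:Orlov} and \eqref{eq:adj2}, $\pi$ is fully faithful on $\sfT$.
So $\sfS:=\pi(\sfT)$ is a triangulated subcategory of $\lpSing A$.
Since $F(\sfT)=\sfT$, the formula \eqref{eq:shift} gives $\sfS(1)=\sfS$.
For any $M\in\sfK$ it also gives $\pi(M)(\alpha)\cong\pi(F^{\alpha}M)[\alpha]\in\sfS$.
Hence $\pi(M)(j)\in\sfS$ for all $M\in\sfK$ and $j\in\ZZ$.
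Every $X\in\sfD_{\mrlp}$ has the finite filtration by the subcomplexes $X_{\ge i}$, with factors $X_i(-i)$ and $X_i\in\sfK$.
Thus $\sfS=\lpSing A$.

(2) If $M\in\sfD^{\mrb}(\fgmod\Lambda)$ and $\pi(M)=0$, then $M\in\sfD_{\mrlp}$, that is, $M\in\sfK$.
For $M\in\sfK$, the formula \eqref{eq:shift} shows that $\pi(M)=0$ if and only if $\pi(F^{\alpha}M)=0$.
As $F^{\alpha}M\in\sfT$, part (1) shows that this means $F^{\alpha}M=0$, that is, $M\in\sfT^{\perp}$.

(3) For the first condition, use (2) and \eqref{eq:index}.
For the second, note that $\sfT\subset F^a(\sfK)\subset\thick C^a\subset\sfK$.
By (1), $\cH$ is an equivalence on $\thick C^a$ if and only if $\thick C^a=\sfT$.
This is equivalent to $F^a(\sfK)=\sfT$, and so to $a\ge\alpha$.
\end{proof}

\subsection{The recollement and the Grothendieck group}

Let $B=\bigoplus_{i=0}^{\ell}B_i$ be a graded algebra, with $\ell\ge1$.
Its Beilinson algebra $\nabla B$ is the upper triangular $\ell\times\ell$ matrix algebra with entries $B_{j-i}$.
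By \cite[Lemma 3.12]{Mori}, $\GrMod B$ is equivalent to the category of graded modules over a trivial extension $\nabla B\oplus\Delta B$, the quasi-Veronese algebra, and likewise for left modules.
So if $B$ is IG, then so is $\nabla B\oplus\Delta B$, and their stable categories are equivalent.

\begin{corollary}\label{cor:K0}
\begin{enumerate}[(1)]
\item There is a recollement of $\sfK$ by $\stablpCM A$ and $\Ker\cH$, in which $\cH|_{\sfK}$ is right adjoint to the embedding $\stablpCM A\to\sfK$, and the inclusion of $\Ker\cH$ is right adjoint to the projection $\sfK\to\Ker\cH$.
\item Let $B=\bigoplus_{i=0}^{\ell}B_i$ be a finite dimensional graded IG-algebra with $\gldim B_0<\infty$.
Then there is such a recollement of $\sfD^{\mrb}(\fgmod\nabla B)$ by $\stabgrCM B$ and $\Ker\cH$.
The group $K_0(\stabgrCM B)$ is free of rank at most $\ell|B_0|$, where $|B_0|$ is the number of isomorphism classes of simple $B_0$-modules.
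\end{enumerate}
\end{corollary}

\begin{proof}
(1) The admissible subcategory $\sfT$ gives a recollement of $\sfK$ by $\sfT$ and $\sfK/\sfT\simeq\sfT^{\perp}$.
Applying $\cH$ to \eqref{eq:sod} gives $\cH|_{\sfK}\cong\cH|_{\sfT}\circ\tau$.
Now use Theorem \ref{thm:stable}.

(2) The triangular algebra $\nabla B$ has finite global dimension and $\ell|B_0|$ simple modules.
Apply (1) to $\nabla B\oplus\Delta B$.
The functor $\tau$ makes $K_0(\sfT)$ a direct summand of $K_0(\sfD^{\mrb}(\fgmod\nabla B))\cong\ZZ^{\ell|B_0|}$.
\end{proof}

\section{Locally perfect complexes and Orlov's subcategory}\label{sec:lp}

\subsection{Locally perfect resolutions}

For a complex $P$ over $\grproj A$, put $\frkp_iP:=(P\otimes_A\Lambda)_i$.
Following \cite{MY}, we call the complex $P$ \emph{locally perfect} if every $\frkp_iP$ is bounded, that is, if for each $i$ only finitely many terms of $P$ need generators of degree $i$.
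The termwise dual $P^{*}$ is then locally perfect too.
In \cite{MY} the categories $\sfD_{\mrlp}$ and $\lpCM A$ are defined by means of such complexes.
The following proposition shows that the definitions agree (cf.\ \cite[Section 3]{MY}).
We use the exact sequences
\begin{equation}\label{eq:pi}
0\to\frkp_{i-1}P\otimes_{\Lambda}C\to P_i\to\frkp_iP\to0,
\end{equation}
obtained by tensoring $P$ over $A$ with $0\to C(-1)\to A\to\Lambda\to0$.

\begin{proposition}\label{prop:lp}
\begin{enumerate}[(1)]
\item An object $X\in\sfD^{\mrb}(\grmod A)$ lies in $\sfD_{\mrlp}$ if and only if it is represented by a locally perfect complex $Q$.
One can then take $Q$ bounded above, with $\frkt_{<j}Q$ bounded for every $j$.
In particular $(-)^{*}$ preserves locally perfect objects.
\item The objects of $\lpCM A$ are the modules $\tuZ(P)$ with $P$ acyclic and locally perfect.
\end{enumerate}
\end{proposition}

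\begin{proof}
(1) If $Q$ is locally perfect, then $Q_i\in\sfK$ by \eqref{eq:pi}.
For the converse, the existence of a resolution $Q$ as stated is preserved by shifts and cones, so it suffices to treat a nonzero module $N\in\grmod A$ with $\pd N_{\Lambda}<\infty$.
Choose surjections $V_i\to N_i$ with $V_i\in\proj\Lambda$, taking the identity whenever $N_i$ is projective.
They give a surjection $\bigoplus_iV_i\otimes_{\Lambda}A(-i)\to N$, whose kernel $N'$ again has finite projective dimension over $\Lambda$.
If $m$ is the lowest degree of $N$, then $N'$ lives in degrees $\ge m$, and either $N'_m=0$ or $\pd N'_m<\pd N_m$.
On iterating, the lowest degrees of the syzygies tend to infinity, which gives the required resolution.
The last claim holds because $Q^{*}$ represents $X^{*}$.

(2) If $P$ is acyclic and locally perfect, then its brutal truncation $\sigma^{\le0}P$ is a locally perfect resolution of $\tuZ(P)$.
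Conversely, for $N\in\lpCM A$, splice a locally perfect resolution of $N$ with the dual of one of $N^{*}$.
\end{proof}

Thus $\tuZ$ restricts to an equivalence from the homotopy category $\sfK^{\mrac}_{\mrlp}(\grproj A)$ of acyclic locally perfect complexes to $\stablpCM A$.
The functor $\tuZ$ is the one written $\underline{\tuZ}^0$ in \cite{MY}, indexed as in the proof of their Theorem 5.6.

\subsection{The commutative diagram}

Orlov's subcategory $\sfO$ consists of the objects $X\in\sfD_{\mrlp}$ such that $X$ lives in degrees $\ge0$, and $X^{*}$ is locally perfect and lives in degrees $>0$.

\begin{theorem}\label{thm:diagram}
We have $\sfT=\sfO$.
The following diagram commutes up to natural isomorphism, and its four functors are equivalences.
\[
\begin{CD}
\sfK^{\mrac}_{\mrlp}(\grproj A)@>{\tuZ}>>\stablpCM A\\
@V{\frkp_0}VV @VV{\beta}V\\
\sfT=\sfO@>{\pi}>>\lpSing A
\end{CD}
\]
\end{theorem}

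\begin{proof}
The cohomology of $(X^{*})_{-i}$ is $\Hom^{*}_A(X,A(-i))$.
So, by Proposition \ref{prop:lp}(1), $\sfO$ consists of the objects of $\sfD_{\mrlp}$ that satisfy both conditions of Lemma \ref{lem:Orlov}.
Hence $\pi$ is fully faithful on $\sfO$, and $\sfT\subset\sfO$ by \eqref{eq:orth}.
Since $\pi(\sfT)=\lpSing A$, we get $\sfT=\sfO$.

Let $P$ be acyclic and locally perfect.
By \eqref{eq:pi} we have $\frkp_iP\cong F(\frkp_{i-1}P)[1]$, so $\frkp_0P\in F^{\alpha}(\sfK)=\sfT$.
Consider the natural surjections
\[
\tuZ(P)\leftarrow\sigma^{\le0}P\to\frkt_{\ge0}\sigma^{\le0}P\leftarrow\frkt_{\ge0}P\to\frkp_0P.
\]
The first is a quasi-isomorphism.
So is the last, since $(\frkt_{\ge0}P)_i$ equals $\frkp_0P$ for $i=0$ and equals the acyclic complex $P_i$ for $i>0$.
The middle two have kernels $\frkt_{<0}\sigma^{\le0}P$ and $\frkt_{\ge0}\sigma^{>0}P$.

The resolution $\sigma^{\le0}P$ is homotopy equivalent to a resolution $Q$ as in Proposition \ref{prop:lp}(1).
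So the first kernel is homotopy equivalent to the bounded complex $\frkt_{<0}Q$.
The dual of the second kernel is $\frkt_{<1}\sigma^{<0}(P^{*})$, and the same argument applies to it, because $P^{*}$ is acyclic and locally perfect.
Thus both kernels lie in $\sfK^{\mrb}(\grproj A)$, and we obtain a natural isomorphism $\beta\tuZ(P)\cong\pi\frkp_0P$.
Since $\tuZ$, $\beta$ and $\pi|_{\sfT}$ are equivalences, so is $\frkp_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M. Auslander and I. Reiten, Cohen-Macaulay and Gorenstein Artin algebras, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991, 221--245.

\bibitem{Azumaya} G. Azumaya, Strongly $\pi$-regular rings, J. Fac. Sci. Hokkaido Univ. Ser. I 13 (1954), 34--39.

\bibitem{BK} A. I. Bondal and M. M. Kapranov, Representable functors, Serre functors, and mutations, Math. USSR-Izv. 35 (1990), 519--541.

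\bibitem{Buchweitz} R.-O. Buchweitz, Maximal Cohen-Macaulay modules and Tate cohomology, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BS} J. Burke and G. Stevenson, The derived category of a graded Gorenstein ring, arXiv:1507.00830.

\bibitem{Drazin} M. P. Drazin, Pseudo-inverses in associative rings and semigroups, Amer. Math. Monthly 65 (1958), 506--514.

\bibitem{Happel book} D. Happel, Triangulated categories in the representation theory of finite-dimensional algebras, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{Happel} D. Happel, On Gorenstein algebras, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991, 389--404.

\bibitem{Iwanaga} Y. Iwanaga, On rings with finite self-injective dimension II, Tsukuba J. Math. 4 (1980), 107--113.

\bibitem{IY} O. Iyama and D. Yang, Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller, arXiv:1702.04475.

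\bibitem{KV} B. Keller and D. Vossieck, Sous les cat\'egories d\'eriv\'ees, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 225--228.

\bibitem{MY0} H. Minamoto and K. Yamaura, Homological dimension formulas for trivial extension algebras, arXiv:1710.01469.

\bibitem{MY} H. Minamoto and K. Yamaura, On finitely graded Iwanaga-Gorenstein algebras and the stable categories of their (graded) Cohen-Macaulay modules, arXiv:1812.03746.

\bibitem{Mori} I. Mori, B-construction and C-construction, Comm. Algebra 41 (2013), 2071--2091.

\bibitem{Orlov} D. Orlov, Derived categories of coherent sheaves and triangulated categories of singularities, in: Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\end{thebibliography}

\end{document}
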